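# Linear Gaussian Models with Rational Maximum Likelihood Estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear space of symmetric matrices defines two Gaussian models, one for the concentration matrix and one for the covariance matrix. We determine when their maximum likelihood estimators are rational functions of the data, for all spaces that contain the diagonal matrices in some basis. The constraints on the off-diagonal entries are arbitrary. Our method is the passage from a unique complex critical point to real sign conditions, which Duarte, Marigliano and Sturmfels used for discrete models. As a consequence, the spanning tree polynomial of a graph is homaloidal if and only if the graph is chordal, as conjectured by Cox, Misra and Semnani.

## 1. Introduction

A *linear Gaussian model* is given by a space $\mathcal L$ of real symmetric $d\times d$ matrices that contains a positive definite matrix. We write $\mathcal L_+$ for its cone of positive definite elements. Following Anderson [4], one asks either the concentration matrix $K$ or the covariance matrix $\Sigma$ of a centered Gaussian vector to lie in $\mathcal L_+$. This gives the *concentration model* and the *covariance model* of $\mathcal L$.

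The data is a sample covariance matrix $S\succ0$, and the two log-likelihood functions are
$$\ell_S(K)=\log\det K-\operatorname{tr}(SK),\qquad \ell_S(\Sigma)=-\log\det\Sigma-\operatorname{tr}(S\Sigma^{-1}).$$
Each attains its maximum on $\mathcal L_+$. A model *has rational MLE* if some rational function of $S$ returns a maximizer for all $S$ in a nonempty open set. Our subject is the question:

*For which spaces $\mathcal L$ is the maximum likelihood estimator rational?*

A first example is the concentration model $K_{13}=0$ for $d=3$. Its estimate satisfies
$$\det \hat K=\frac{S_{22}}{(S_{11}S_{22}-S_{12}^2)(S_{22}S_{33}-S_{23}^2)}.$$
This is the graphical model of a path. A graphical concentration model has rational MLE exactly when its graph is chordal; see Lauritzen [16], Sturmfels and Uhler [18], and Améndola, Dinu, Michałek and Vodička [1]. Covariance models given by graphs were studied by Drton and Richardson [8, 9]. Linear estimators correspond to Jordan algebras, by work of Szatrowski [19] and Jensen [14].

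For general $\mathcal L$, the papers [2, 17] study the number of complex critical points, and [3] describes rational estimators as solutions of a differential equation. These results do not say which spaces occur. Cox, Misra and Semnani [6] conjectured the answer for graph Laplacians. They proved it for chordal graphs and for cycles.

Discrete models are better understood. Huh [13] showed that their rational estimators are Horn uniformizations in the sense of Kapranov [15]. Duarte, Marigliano and Sturmfels [10] then brought in positivity. Because the critical point is unique, positivity at one point spreads to all data. Positivity in turn forces each row of a minimal Horn matrix to have entries of one sign.

We transfer this mechanism to matrices. The resulting sign condition says that a matrix of $\mathcal L$ with minimal column space is semidefinite. It answers the question for both models whenever $\mathcal L$ contains the diagonal matrices in some basis. This class includes graphical models, Laplacian models, models with coloured edges [12], and all spaces spanned by matrices of rank one. For the remaining spaces we prove that the sign condition is necessary, but we do not classify them.

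Section 2 states the main theorems. Section 3 derives the estimators and treats graphs and Laplacians. The classification is proved in Section 4. Section 5 gives an algorithm, new examples, and results beyond our hypothesis.

## 2. How to Recognize a Rational Model

We say that $\mathcal L$ has *free diagonal* if it contains $a_1a_1^T,\dots,a_da_d^T$ for some basis $a_1,\dots,a_d$ of $\mathbb R^d$. All our notions are invariant under congruence $K\mapsto gKg^T$.

**Theorem 1.** *The following are equivalent for a space $\mathcal L$ with free diagonal:*

1. *The concentration model of $\mathcal L$ has **rational MLE**.*
2. *The space $\mathcal L$ is **sign-coherent**.*
3. *The space $\mathcal L$ is **chordal**.*

*In this case the estimator is*
$$\hat K=\sum_{k=1}^d\bigl(S_{Q_k}^{-1}-S_{R_k}^{-1}\bigr).\tag{1}$$
*The implication from 1 to 2 holds for every $\mathcal L$.*

**Theorem 2.** *The following are equivalent for a space $\mathcal L$ with free diagonal:*

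1. *The covariance model of $\mathcal L$ has **rational MLE**.*
2. *For every $S\succ0$, the Hessian of $\ell_S$ is **negative semidefinite** at each critical point in $\mathcal L_+$.*
3. *The space $\mathcal L$ is a **forest space**.*

The rest of this section explains these terms.

**Example 3.** Let $d=3$ and $\mathcal L=\{K:K_{12}=K_{13}\}$. A matrix $aa^T$ lies in $\mathcal L$ exactly when $a$ lies in one of the planes $\langle e_2,e_3\rangle$ and $\langle e_1,e_2+e_3\rangle$. These planes are glued along a line, and $\mathcal L$ is chordal. With $s=S_{22}+2S_{23}+S_{33}$ we have
$$\det\hat K=\frac{s}{(S_{22}S_{33}-S_{23}^2)\,\bigl(S_{11}s-(S_{12}+S_{13})^2\bigr)}.$$
Now add the constraint $K_{23}=0$. The matrices in the smaller space that annihilate $(1,-1,1)^T$ are the multiples of
$$\begin{pmatrix}0&1&1\\1&1&0\\1&0&-1\end{pmatrix}.$$
This matrix is indefinite. The smaller space is therefore not sign-coherent, and its MLE is not rational.

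For a subspace $Q\subseteq\mathbb R^d$, let $\operatorname{Sym}(Q)$ be the space of symmetric matrices with image in $Q$. Put $a\odot b=ab^T+ba^T$. If the columns of $A$ form a basis of $Q$, we set $S_Q^{-1}=A(A^TSA)^{-1}A^T$. This is zero for $Q=0$. The space $\mathcal L^\perp$ is the orthogonal complement for the trace pairing.

**Definition 4.** The space $\mathcal L$ is *sign-coherent* if, for each nonzero $K\in\mathcal L$, there is a nonzero positive semidefinite $P\in\mathcal L$ with $\operatorname{im}P\subseteq\operatorname{im}K$.

Equivalently, every nonzero matrix of $\mathcal L$ whose image is minimal under inclusion is semidefinite. This is our counterpart of the condition on rows in [10, Proposition 23].

**Definition 5.** The space $\mathcal L$ is *chordal* if there are a basis $a_1,\dots,a_d$ and subspaces $R_k\subseteq\langle a_1,\dots,a_{k-1}\rangle$ with the following property. Set
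$$Q_k=R_k+\mathbb Ra_k,\qquad \mathcal L_0=0,\qquad \mathcal L_k=\mathcal L_{k-1}+\operatorname{Sym}(Q_k).$$
Then $\operatorname{Sym}(R_k)\subseteq\mathcal L_{k-1}$ for all $k$, and $\mathcal L_d=\mathcal L$.

It is a *forest space* if there are a basis $a_1,\dots,a_d$ and a rooted forest on $\{1,\dots,d\}$ such that $\mathcal L$ is spanned by the $a_i\odot a_j$, where $i$ equals $j$ or is an ancestor of $j$.

The $R_k$ need not be coordinate subspaces. Arrangements glued in this manner are the linearly joined arrangements of Eisenbud, Green, Hulek and Popescu [11]. They also appear in the work of Blekherman, Sinn and Velasco [5] on spectrahedra generated by matrices of rank one. We use no result from those papers.

## 3. Graphs and Laplacians

We first show that the spaces of Definition 5 have rational MLE. Both arguments are the classical factorization into regressions [9, 16].

**Proposition 6.** *The concentration model of a chordal space has the estimator (1).*

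*Proof.* Let $\xi$ be orthogonal to $a_1,\dots,a_{d-1}$ with $\xi\cdot a_d=1$. For $K\in\mathcal L_+$, put $c_d=\xi^TK\xi$ and $b_d=K\xi/c_d$. Then $b_d\in a_d+R_d$. The Schur complement $K-c_db_db_d^T$ lies in $\mathcal L_{d-1}+\operatorname{Sym}(R_d)=\mathcal L_{d-1}$. By induction, $\mathcal L_+$ consists of the matrices
$$K=\sum_k c_kb_kb_k^T,\qquad c_k>0,\quad b_k\in a_k+R_k.$$
Up to a constant, $\ell_S(K)=\sum_k(\log c_k-c_k\,b_k^TSb_k)$. Each summand is largest when $b_k$ is $S$-orthogonal to $R_k$ and $c_k=1/b_k^TSb_k$. For this choice, $c_kb_kb_k^T=S_{Q_k}^{-1}-S_{R_k}^{-1}$. ∎

Here $1/c_k$ is the ratio of the Gram determinants of $S$ on $Q_k$ and on $R_k$. So $\det\hat K$ is an alternating product of determinants, just as a Horn map is an alternating product of linear forms.

**Proposition 7.** *The covariance model of a forest space has rational MLE.*

*Proof.* Take $a_i=e_i$. The log-likelihood is a sum over the trees, so assume there is one tree, with root $1$. Then
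$$\Sigma=\begin{pmatrix}t&x^T\\x&\Sigma'\end{pmatrix},$$
where $t$ and $x$ are free and $\Sigma'$ lies in a smaller forest space. Put $\beta=\Sigma'^{-1}x$, $\sigma=t-x^T\beta$ and $y=(1,-\beta)$. The parameters $\Sigma',\beta,\sigma$ vary independently, and
$$\ell_S(\Sigma)=\ell_{S'}(\Sigma')-\log\sigma-y^TSy/\sigma,$$
where $S'$ is the lower block of $S$. Least squares gives $\beta$ and $\sigma$, and induction gives $\Sigma'$. ∎

Let $G$ be a connected simple graph on $d+1$ vertices. Its *Laplacian space* $\mathcal L_G$ is spanned by the matrices $(e_u-e_v)(e_u-e_v)^T$, one for each edge $uv$. We let them act on the vectors with coordinate sum zero. Any spanning tree shows that $\mathcal L_G$ has free diagonal.

By the matrix-tree theorem, the determinant on $\mathcal L_G$ is a constant multiple of the spanning tree polynomial $T_G$. This polynomial is *homaloidal* if its gradient map is birational. The map $\nabla\log T_G$ sends $K$ to $K^{-1}$ modulo $\mathcal L_G^\perp$, so its inverse is the estimator. Thus $T_G$ is homaloidal exactly when the concentration model has rational MLE [3, 6]. The next result was conjectured in [6].

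**Corollary 8.** *The polynomial $T_G$ is homaloidal if and only if $G$ is chordal.*

*Proof.* If $G$ is chordal, order its vertices $v_0,\dots,v_d$ so that the earlier neighbours of $v_k$ form a nonempty clique $C_k$. Let $R_k$ consist of the vectors supported on $C_k$ with sum zero, and let $a_k=e_{v_k}-e_u$ for some $u\in C_k$. This satisfies Definition 5.

Otherwise $G$ has a chordless cycle $1,\dots,n$ with $n\ge4$. Choose nonzero numbers $\delta_1,\dots,\delta_n$ with sum zero and at least two of each sign. With indices modulo $n$, put
$$K=\sum_i\delta_i^{-1}(e_i-e_{i+1})(e_i-e_{i+1})^T.$$
This is the form $\sum z_i^2/\delta_i$ on the hyperplane $\sum z_i=0$, so it is indefinite. It annihilates any vector $\eta$ with $\eta_i-\eta_{i+1}=\delta_i$.

Let $P\in\mathcal L_G$ have image in $\operatorname{im}K$. Then $P$ is supported on the cycle, with edge weights $y_i$, and $P\eta=0$. Hence $y_i\delta_i$ is constant, and $P$ is a multiple of $K$. So $\mathcal L_G$ is not sign-coherent, and Theorem 1 applies. ∎

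The graphical model of a graph is congruent to the Laplacian model of the cone over that graph. Corollary 8 therefore contains the characterization of chordal graphs in [1, 18].

## 4. Proofs of the Main Theorems

The likelihood equations make sense for any invertible $Z\in\mathcal L$. They state that $S=\sigma(Z,N)$ for some $N\in\mathcal L^\perp$, where
$$\sigma(Z,N)=Z^{-1}+N\quad\text{(concentration)},\qquad \sigma(Z,N)=Z+ZNZ\quad\text{(covariance)}.$$
Our first lemma is the Gaussian version of [10, Lemma 21 and Proposition 22].

**Lemma 9.** *Suppose that one of the two models has rational MLE. If $\sigma(Z,N)\succ0$, then $Z\succ0$, and the Hessian of $\ell_{\sigma(Z,N)}$ at $Z$ is negative semidefinite on $\mathcal L$.*

*Proof.* The estimator gives a rational map $\Psi:S\mapsto(Z,N)$ with $\sigma\circ\Psi=\mathrm{id}$. The source and target of $\sigma$ are irreducible of the same dimension, so $\sigma$ is birational. Outside a hypersurface $\mathcal H$, its fibres are single points. For $S\succ0$ outside $\mathcal H$, that point must be the maximizer.

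The set $\sigma^{-1}(\mathcal H)$ is nowhere dense. Hence the given pair is a limit of pairs whose first entry is a maximizer. Both assertions pass to the limit, because $Z$ is invertible. ∎

This proves that 1 implies 2 in Theorem 2. For the covariance model, a critical pair $(\Sigma,S)$ is described by $T=\Sigma^{-1}S\Sigma^{-1}\in\Sigma^{-1}+\mathcal L^\perp$. The Hessian in the direction $B\in\mathcal L$ equals
$$\operatorname{tr}(\Sigma^{-1}B\Sigma^{-1}B)-2\operatorname{tr}(TB\Sigma^{-1}B).\tag{2}$$

**Proposition 10.** *Let $\mathcal L$ be arbitrary. If its concentration model has rational MLE, or if condition 2 of Theorem 2 holds, then $\mathcal L$ is sign-coherent.*

*Proof.* We may assume $I\in\mathcal L$. Call a symmetric matrix $M$ *admissible* if $\operatorname{tr}(MP)>0$ for all nonzero positive semidefinite $P\in\mathcal L$. This is an open condition. For such $M$, the function $\log\det Z-\operatorname{tr}(MZ)$ has a maximizer $Z_M\in\mathcal L_+$, and $Z_M^{-1}-M\in\mathcal L^\perp$.

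Suppose that $K$ violates Definition 4. Then $K$ is indefinite, and the orthogonal projection $\Pi$ onto $\ker K$ is admissible.

For the concentration model, put $K_\varepsilon=K+\varepsilon I$. We have $\varepsilon K_\varepsilon^{-1}\to\Pi$ as $\varepsilon\to0^+$. So, for small $\varepsilon$, the matrix $K_\varepsilon$ is indefinite and $M=K_\varepsilon^{-1}$ is admissible. But $K_\varepsilon$ solves the likelihood equations for $S=Z_M^{-1}\succ0$. This contradicts Lemma 9.

For the covariance model, take $\Sigma=Z_\Pi$, $T=\frac34\Pi+\frac14\Sigma^{-1}$ and $B=K$. Since $\Pi K=0$, the expression (2) equals $\frac12\operatorname{tr}(\Sigma^{-1}K\Sigma^{-1}K)>0$. This contradicts condition 2. ∎

The *index* of a quadratic form is its number of negative eigenvalues.

**Lemma 11.** *Let $\mathcal L$ be sign-coherent and let $K\in\mathcal L$ have index $k\ge1$. There is a nonzero positive semidefinite $P\in\mathcal L$ such that $K$ has index $k-\operatorname{rank}P$ on $\ker P$. In particular, $\operatorname{rank}P\le k$.*

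*Proof.* We use induction on the rank of $K$. Take $P=YY^T$ as in Definition 4, where $Y$ has $r$ independent columns. Both matrices are supported on $\operatorname{im}K$. We compute there, so that $K$ is invertible, and we put $M=Y^TK^{-1}Y$.

Suppose $M\preceq0$. Then $K$ is negative semidefinite on the $r$-dimensional space $K^{-1}\operatorname{im}Y$. Its $K$-orthogonal complement is $\ker P$, which therefore has index $k-r$.

Otherwise let $1/\tau>0$ be the largest eigenvalue of $M$. The matrix $K-tP$ is invertible for $0\le t<\tau$ and singular for $t=\tau$. So $K'=K-\tau P$ has smaller rank and index at most $k$. Its index equals $k$ because $K'\preceq K$.

Let $P'$ be the matrix that induction provides for $K'$. On $\ker P'$, the index of $K$ is at most $k-\operatorname{rank}P'$ because $K\succeq K'$. It cannot be smaller, since $\ker P'$ has codimension $\operatorname{rank}P'$. ∎

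Let $X=\{a\in\mathbb R^d:aa^T\in\mathcal L\}$. A *clique* is a linear subspace $Q\subseteq X$, that is, one with $\operatorname{Sym}(Q)\subseteq\mathcal L$. By Lemma 11, a sign-coherent space has the following property.

> **(A)** Each $K\in\mathcal L$ of index one is positive semidefinite on $a^\perp$ for some nonzero $a\in X$.

Such a vector $a$ lies in $\operatorname{im}K$. Otherwise $a^\perp+\ker K=\mathbb R^d$, which would force $K\succeq0$. Hence (A) passes to the *restriction* $\mathcal L\cap\operatorname{Sym}(U)$ to any subspace $U$. So does sign-coherence.

**Lemma 12.** *If (A) holds, then $X$ is a finite union of cliques.*

*Proof.* Let $X_{\mathbb C}\subseteq\mathbb C^d$ be the zero set of the quadrics $z^TNz$ for $N\in\mathcal L^\perp$. We claim that $\langle z,\bar z\rangle\subseteq X_{\mathbb C}$ for each $z=a+ib$ in $X_{\mathbb C}$.

This is clear if $a,b$ are dependent. Otherwise, $\mathcal L$ contains $aa^T-bb^T$ and $a\odot b$. By (A), it also contains $cc^T$ for some nonzero $c\in\langle a,b\rangle$. These three matrices span $\operatorname{Sym}\langle a,b\rangle$, which proves the claim.

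Let $V$ be an irreducible component of $X_{\mathbb C}$. If $z\in V$ lies on no other component, then $\langle z,\bar z\rangle\subseteq V$. Hence $V=\bar V$.

Parametrize $V$ holomorphically by $z(u)$ near a smooth point, and let $N\in\mathcal L^\perp$. The function $z(u)^TN\,\overline{z(u')}$ is holomorphic in $u$ and antiholomorphic in $u'$. By the claim it vanishes for $u=u'$, so it vanishes identically. Since $V=\bar V$, the form $N$ vanishes on the span of $V$. Thus $V$ is a linear space defined over $\mathbb R$. ∎

We write $X_1,\dots,X_p$ for the maximal cliques. Fix a nonzero $w\in X$. A bar now denotes the orthogonal projection of a vector to $w^\perp$, or the restriction of a quadratic form to $w^\perp$. The space $\bar{\mathcal L}$ is the *contraction* of $\mathcal L$ by $w$. The kernel of $K\mapsto\bar K$, on all symmetric matrices, is $w\odot\mathbb R^d$.

**Lemma 13.** *If $\mathcal L$ satisfies (A), then so does $\bar{\mathcal L}$. The vectors $y$ with $yy^T\in\bar{\mathcal L}$ are those in $\bar X=\bar X_1\cup\dots\cup\bar X_p$.*

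*Proof.* Let $\bar K\in\bar{\mathcal L}$ have index one. We find a nonzero $\bar a\in\bar X$ such that $\bar K$ is positive semidefinite on $\bar a^\perp$.

If $\bar K$ is invertible, then $K+tww^T$ has index one for large $t$. Let $a$ be the vector given by (A) for that matrix. Then $\bar K\succeq0$ on $a^\perp\cap w^\perp$. We have $\bar a\ne0$ because $\bar K$ is not positive semidefinite.

If $\bar K$ is singular, add a small multiple of a positive definite element of $\bar{\mathcal L}$. Normalize the resulting vectors $\bar a$ and pass to a limit. The limit lies in $\bar X$, which is closed by Lemma 12.

Finally, if $yy^T\in\bar{\mathcal L}$ with $y\ne0$, apply this to $\bar K=-yy^T$. It shows that $y$ is a multiple of $\bar a$. ∎

Call a vector $\xi$ *simplicial* if it is orthogonal to all maximal cliques except exactly one. The next lemma extends Dirac's lemma on chordal graphs [7].

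**Lemma 14.** *Suppose $\mathcal L$ has free diagonal and satisfies (A). Every clique $C\ne\mathbb R^d$ is orthogonal to some simplicial vector.*

*Proof.* We use induction on $d$. If $X=\mathbb R^d$, any nonzero $\xi\perp C$ works. Otherwise we may assume $C=X_1\neq\mathbb R^d$. Choose a nonzero $w\in X_1$ that lies in no other maximal clique, and contract by $w$.

The contraction has free diagonal, and $\bar X_1$ is a proper clique of it. By induction and Lemma 13, there is a vector $\xi\in w^\perp$, orthogonal to $\bar X_1$, that is simplicial for $\bar{\mathcal L}$. Its exceptional maximal clique has the form $\bar X_j$. Note that $\xi\perp X_1$.

Let $a\in X$ with $\xi\cdot a\ne0$. Then $\bar a\in\bar X_j$, so $a=b+\tau w$ with $b\in X_j$ and $\xi\cdot b\ne0$. If $\tau\ne0$, then $aa^T$, $bb^T$ and $ww^T$ span $\operatorname{Sym}\langle b,w\rangle$. The plane $\langle b,w\rangle$ is then a clique containing $w$, so it lies in $X_1$. This contradicts $\xi\cdot b\ne0$.

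Hence $a\in X_j$. Any maximal clique not orthogonal to $\xi$ is spanned by such vectors $a$, so it equals $X_j$. ∎

*Proof of Theorem 1.* By Propositions 6 and 10 and Lemma 11, it remains to show that a space with free diagonal and property (A) is chordal. We use induction on $d$. For $d\le2$, the space is either the diagonal or everything, and both are chordal. Let $d\ge3$.

Let $\xi$ be simplicial, with exceptional maximal clique $Q$. Put $H=\xi^\perp$ and $R=Q\cap H$. Since $X$ spans $\mathbb R^d$, the space $R$ and the other maximal cliques span $H$. We claim that
$$K\xi\in Q\qquad\text{for all }K\in\mathcal L.\tag{3}$$

Take a nonzero $w\in X\cap H$. The contraction by $w$ is chordal by induction, so it is spanned by its matrices of rank one. By Lemma 13,
$$\mathcal L\subseteq\sum_i\operatorname{Sym}(X_i)+w\odot\mathbb R^d.$$
Therefore $K\xi\in Q+\mathbb Rw$. If $\dim Q\ge2$, choose $w\in R$. If $\dim Q=1$, choose two independent vectors $w\in X\cap H$ and intersect the two conditions. In both cases (3) follows.

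For $K\in\mathcal L$, there is now a matrix $K_1\in\operatorname{Sym}(Q)$ with $K_1\xi=K\xi$. Hence
$$\mathcal L=\mathcal L'+\operatorname{Sym}(Q),\qquad\text{where }\mathcal L'=\mathcal L\cap\operatorname{Sym}(H).$$
The restriction $\mathcal L'$ has free diagonal and satisfies (A), so it is chordal. It contains $\operatorname{Sym}(R)$. Taking $R_d=R$ and any $a_d\in Q\setminus H$ completes the data of Definition 5. ∎

*Proof of Theorem 2.* By Proposition 7 and Lemma 9, it remains to show that 2 implies 3. Under condition 2, the space $\mathcal L$ is sign-coherent by Proposition 10.

An *induced path* is a four-dimensional subspace $U$ such that $\mathcal L\cap\operatorname{Sym}(U)$ is the space of tridiagonal matrices in some basis of $U$. This is the configuration behind the multimodal likelihoods in [8].

*Step 1: there is no induced path.* Suppose there is one. Extend its basis by vectors of $X$ to a basis of $\mathbb R^d$, and use this as the standard basis. Then $\Sigma=\operatorname{diag}(1,1,1,1,\varepsilon,\dots,\varepsilon)$ lies in $\mathcal L_+$.

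Let $N_0$ be the symmetric $4\times4$ matrix with $-7/8$ in positions $13$, $31$, $24$, $42$ and zeros elsewhere. It is orthogonal to $\mathcal L\cap\operatorname{Sym}(U)$, so it is the upper left block of some $N\in\mathcal L^\perp$. For small $\varepsilon$, the matrix $T=\Sigma^{-1}+N$ is positive definite.

Let $B$ be the adjacency matrix of the path $1234$. Then (2) equals $6-2(6-\frac72)=1$. This contradicts condition 2.

*Step 2: a sign-coherent space with free diagonal and no induced path is a forest space.* We use induction on $d$, the case $d=1$ being trivial. The hypotheses pass to restrictions to subspaces spanned by vectors of $X$.

The space $\mathcal L$ is chordal by Theorem 1. In the notation of Definition 5, put $H=\langle a_1,\dots,a_{d-1}\rangle=\xi^\perp$, $R=R_d$, $Q=Q_d$ and $a=a_d$. Then (3) holds. The restriction $\mathcal L'$ to $H$ is a forest space by induction. Write $H=H_1\oplus\dots\oplus H_m$, with one summand for each tree.

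If $R=0$, we add an isolated vertex to the forest. Otherwise the clique $R$ lies in one summand, say $H_1$. If $m\ge2$, then $\mathcal L$ is the direct sum of its restrictions to $H_1+Q$ and to $H_2\oplus\dots\oplus H_m$, and induction applies.

So let $m=1$. Call $w\in H$ *universal* if $w\odot H\subseteq\mathcal L'$. The root of the tree gives a universal vector $w\ne0$.

Suppose some nonzero $b\in R$ is universal. Then $b\odot\mathbb R^d\subseteq\mathcal L$. Choose a complement $E$ of $\mathbb Rb$ spanned by vectors of $X$. We get
$$\mathcal L=(b\odot\mathbb R^d)\oplus\bigl(\mathcal L\cap\operatorname{Sym}(E)\bigr).$$
The second summand is a forest space, and we place $b$ above all its roots.

In the remaining case, $w\notin R$. Choose a nonzero $b\in R$. It is not universal, so $b\odot e\notin\mathcal L'$ for some $e\in X\cap H$. The vectors $b,w,e$ are then independent. On their span $V$, the restriction of $\mathcal L$ is spanned by
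$$bb^T,\quad b\odot w,\quad ww^T,\quad w\odot e,\quad ee^T.$$
Each $z\in R\cap V$ satisfies $b\odot z\in\mathcal L'$, so it lies in $\langle b,w\rangle$. As $w\notin R$, we find $R\cap V=\mathbb Rb$.

Put $U=V+\mathbb Ra$, so that $Q\cap U=\langle a,b\rangle$. By (3), every $K\in\mathcal L\cap\operatorname{Sym}(U)$ has $K\xi\in\langle a,b\rangle$. Hence $K$ is the sum of a matrix in $\operatorname{Sym}\langle a,b\rangle$ and a matrix in $\mathcal L\cap\operatorname{Sym}(V)$. So $U$, with the basis $a,b,w,e$, is an induced path. This is a contradiction. ∎

## 5. Testing and Constructing Models

The proof of Theorem 1 gives the following test for a space $\mathcal L$ with free diagonal.

1. Compute the zero set $X$ of the quadrics in $\mathcal L^\perp$. Reject if it is not a finite union of linear spaces.
2. Find a simplicial vector $\xi$, with exceptional clique $Q$. Reject if there is none, or if (3) fails.
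3. Record $R=Q\cap\xi^\perp$ and a vector $a\in Q\setminus R$. Restrict $\mathcal L$ to $\xi^\perp$ and repeat.

If the dimension reaches zero, the recorded data give the estimator (1). No backtracking is needed, because restrictions of a sign-coherent space are sign-coherent. Reading the steps backwards constructs all rational concentration models with free diagonal.

**Example 15.** Let $d=6$ and choose distinct numbers $\lambda_1,\dots,\lambda_4$. The space
$$\mathcal L=\operatorname{Sym}\langle e_1,e_2\rangle+\sum_{i=1}^4\operatorname{Sym}\langle e_{2+i},\,e_1+\lambda_ie_2\rangle$$
is chordal, and the five planes are its maximal cliques. The cross-ratio of the $\lambda_i$, up to reordering, is invariant under congruence. So there are infinitely many inequivalent concentration models with rational MLE, and all but finitely many of them are not graphical in any basis. By contrast, Theorem 2 leaves only finitely many covariance models with free diagonal for each $d$.

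We now drop the hypothesis on the diagonal. Every model with rational MLE still has a spherical marginal.

**Proposition 16.** *Suppose that one of the two models of $\mathcal L$ has rational MLE. Let $YY^T$ have the least rank $r$ among the nonzero positive semidefinite matrices in $\mathcal L$, where $Y$ has $r$ columns. Then $Y^TK^{-1}Y$ is a scalar matrix for every $K\in\mathcal L_+$.*

*Proof.* The space $\mathcal L$ is sign-coherent by Lemma 9 and Proposition 10. Let $\lambda$ be the largest eigenvalue of $Y^TK^{-1}Y$, with multiplicity $k$. For $t$ slightly above $1/\lambda$, the matrix $K-tYY^T$ has index $k$. Lemma 11 gives $r\le k$. ∎

Our last example shows that other constructions occur in this generality.

**Example 17.** Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and consider the $5\times5$ matrices
$$K=\begin{pmatrix}t&x^T&0\\x&A&\tau J\\0&-\tau J&A\end{pmatrix},\qquad t,\tau\in\mathbb R,\quad x\in\mathbb R^2,\quad A=A^T.$$
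Here $\det K=q^2s$, where $q=\det A-\tau^2$ and $s=t-x^T\operatorname{adj}(A)x/q$.

Use $s$ in place of $t$ as a coordinate. The function $2\log q+\beta\log s-\operatorname{tr}(SK)$ is then largest at $s=\beta/S_{11}$, and the other coordinates of its maximizer do not depend on $\beta>0$. The log-likelihood is the case $\beta=1$, but we may compute with $\beta=2$.

Substitute $x=ty$ and $A=A'+tyy^T$, so that $qs=t(\det A'-\tau^2)$. The problem splits into least squares for $(y,t)$ and an unconstrained problem for the Hermitian matrix $A'+i\tau J$. Both have rational solutions. So this concentration model has rational MLE, although its only matrices of rank one are the multiples of $e_1e_1^T$.

**Problem.** Does every sign-coherent space define a concentration model with rational MLE?

A positive answer would extend the equivalence of 1 and 2 in Theorem 1 to all linear spaces. We have neither a proof nor a counterexample.
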